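\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\PG}{PG}
\newcommand{\DHJ}{\mathrm{DHJ}}
\newcommand{\del}{\setminus}

\begin{document}

\sloppy

\title[The geometric Erd\H os-Stone theorem]{A short self-contained proof of
the Erd\H os-Stone theorem for finite geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35, 05D10}
\keywords{matroids, Erd\H os-Stone Theorem, Hales-Jewett Theorem,
projective geometries, critical exponent}

\begin{abstract}
Geelen and Nelson proved that the largest subsets of $\PG(n-1,q)$
avoiding a fixed geometry of critical exponent $c>0$ have density
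$1-q^{1-c}+o(1)$. Their argument relies on a deep theorem of
Furstenberg and Katznelson. We give a short proof that uses only
counting and averaging. It includes a complete proof of the density
Hales-Jewett Theorem that needs neither the equal-slices measure
nor any Ramsey theorem.
\end{abstract}

\maketitle

\section{Introduction}

For $m>c\ge 1$, a set with only $\frac{q^{n-c+1}-1}{q-1}$ points can meet
all rank-$m$ flats of $\PG(n-1,q)$ in rank greater than $m-c$: take a
flat of rank $n-c+1$. Geelen and Nelson~\cite{gn} showed that no
substantially smaller set can do so.

\begin{theorem}[Main Theorem]\label{main}
Fix a prime power $q$, integers $m>c\ge 0$, and $\epsilon>0$.
The following holds for all $n$ exceeding some $R=R(m,q,c,\epsilon)$.
If $G\subseteq \PG(n-1,q)$ has at most
$(1-\epsilon)\frac{q^{n-c+1}-1}{q-1}$ points, then
$\rank(F\cap G)\le m-c$ for some flat $F$ of rank $m$.
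\end{theorem}

Our aim is to prove this from first principles, and briefly.

We use the following terminology. Let $\bF$ be the field of order $q$.
The {\em points} of $\PG(n-1,q)$ are the $1$-dimensional subspaces of
$\bF^n$, and a {\em flat of rank $r$} is the set of points in an
$r$-dimensional subspace. A {\em geometry} $H$ is a set of points,
its {\em rank} is the dimension of its span, and a {\em copy} of $H$ is
its image under an injective linear map defined on that span.
The {\em critical exponent} of $H$ is the least codimension, in the span
of $H$, of a subspace containing no point of $H$. We write $\ex_q(H;n)$
for the largest size of a subset of $\PG(n-1,q)$ with no copy of $H$.

Theorem~\ref{main} has the following consequence, also from~\cite{gn},
which answers a question of Kung~\cite{kung}.

\begin{theorem}\label{cor}
Every geometry $H$ over $\bF$ of critical exponent $c>0$ satisfies
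$\ex_q(H;n)=(1-q^{1-c}+o(1))\,|\PG(n-1,q)|$ as $n\to\infty$.
\end{theorem}

Its model is the theorem of Erd\H os and Stone~\cite{es}, by which the
largest $n$-vertex graphs avoiding a fixed graph of chromatic number
$\chi\ge 2$ have edge density $1-\frac{1}{\chi-1}+o(1)$.

\section{Old results}

Here we describe the earlier proofs and what we take from them.
No result from the literature is assumed in Section~\ref{new}.

Bose and Burton~\cite{bb} found $\ex_q(H;n)$ exactly when $H$ is a
projective geometry. When $H$ is an affine geometry,
Theorem~\ref{cor} is due to Furstenberg and Katznelson~\cite{fk85}.
This is the case $c=1$, and it is where the difficulty lies; Geelen and
Nelson quote it and then use induction on $c$. That case can also be
derived from the hypergraph removal lemma~\cite{rstt}. For $q=2$ and all
$c$, there is a proof by arithmetic regularity~\cite{luo,llnn}.

The elementary route to the case $c=1$ is through words. Let $\Sigma$ be
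a finite nonempty alphabet. The {\em density} of $A\subseteq\Sigma^n$ is
$d(A)=|A|/|\Sigma|^n$. Take a word of length $n$ made of letters of
$\Sigma$ and variables $v_1,\dots,v_r$, with each variable occurring at
least once. Substituting letters for the variables in all possible ways
gives an {\em $r$-cube} in $\Sigma^n$. We regard the defining word as
part of the cube and use it to identify the cube with $\Sigma^r$; thus a
cube in a cube is a cube. A {\em line} will always mean a $1$-cube.

\begin{theorem}[Density Hales-Jewett Theorem]\label{dhj}
Fix $\Sigma$, $r\ge 1$ and $\alpha>0$. If $n$ is large enough, then every
subset of $\Sigma^n$ of density at least $\alpha$ contains an $r$-cube.
\end{theorem}

Furstenberg and Katznelson~\cite{fk91} proved this by ergodic theory.
Polymath~\cite{polymath} found a combinatorial proof, which moves between
the uniform measure and the `equal-slices' measure.
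Dodos, Kanellopoulos and Tyros~\cite{dkt} removed the second measure by
invoking the Graham-Rothschild Theorem~\cite{gr}. Their proof, followed by
the induction in~\cite{gn}, is the simplest earlier route to
Theorem~\ref{main} that we know. (A recent preprint of
Shelah~\cite{sh26} announces primitive recursive bounds in
Theorem~\ref{dhj}, by an argument using Ramsey's Theorem for hypergraphs.)

We keep Polymath's plan of inducting on the alphabet and tiling
insensitive sets by cubes. That plan draws in turn on Ajtai and
Szemer\'edi~\cite{as} and on Shelah~\cite{sh88}.
Lemma~\ref{random} below is a standard product argument
(compare \cite[Proposition~3]{dkt}). Lemma~\ref{tile} is Polymath's tiling
lemma (see \cite[Lemma~12]{dkt}), with the greedy algorithm recast as a
short induction, and Lemma~\ref{ineq} uses it as those papers do.
The idea of arranging that all slices of a set are dense is taken from
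\cite[Lemma~4]{dkt}.

There are two main changes, which we have not seen elsewhere.
First, the final step of our proof of Theorem~\ref{dhj} substitutes
letters into independent random blocks. This produces a restriction with
many partial lines, which is the task performed by the equal-slices
measure in~\cite{polymath} and by the Graham-Rothschild Theorem
in~\cite{dkt}. Because the inequality in Lemma~\ref{ineq} is linear, one
expectation, applied to an extremal set, then finishes the proof with no
density-increment iteration.
Second, we obtain Theorem~\ref{main} from a single application of
Theorem~\ref{dhj}, with no induction on $c$. This deduction follows the
pattern of supersaturation and blowing up that is familiar for
graphs~\cite{esim}.

\section{New results}\label{new}

We first reduce Theorem~\ref{main} to Theorem~\ref{dhj}, and then prove
Theorem~\ref{dhj}.

\begin{proof}[Proof of Theorem~\ref{main}]
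If $c=0$ then any rank-$m$ flat will do. So let $c\ge 1$; we may
assume that $\epsilon\le 1$ and $n\ge m$. Let $X\subseteq\bF^n$ consist of
the zero vector and all vectors that span points of $G$. Then
$$|X|=(q-1)|G|+1\le(1-\epsilon)q^{n-c+1}+\epsilon
\le\left(1-\tfrac{\epsilon}{2}\right)q^{n-c+1}.$$
Let $B$ be the set of tuples $(x_1,\dots,x_c)\in(\bF^n)^c$ such that
$\sum_j a_jx_j\notin X$ for every nonzero $a\in\bF^c$. As $X$ is closed
under scalar multiplication, a tuple is in $B$ provided that
$$x_j\notin X+\spn(x_1,\dots,x_{j-1})\qquad\text{for } j=1,\dots,c.$$
Each condition excludes at most $q^{c-1}|X|\le(1-\frac{\epsilon}{2})q^n$
choices of $x_j$, so $|B|\ge(\epsilon/2)^cq^{cn}$.

Write each tuple as the rows of a $c\times n$ matrix, and read the
columns as a word of length $n$ over the alphabet $\bF^c$.
By Theorem~\ref{dhj}, if $n$ is large in terms of $m,q,c$ and $\epsilon$,
then $B$ contains an $(m-c)$-cube. For each variable of the cube take the
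indicator vector of the positions that it occupies, and let
$W\subseteq\bF^n$ be the span of these vectors. Then $\dim W=m-c$, and the
cube is $(x_1+W)\times\dots\times(x_c+W)$ for some $x_1,\dots,x_c$.
Hence the coset $\sum_j a_jx_j+W$ is disjoint from $X$ whenever $a\ne 0$.
Since $0\in X$, the vectors $x_1,\dots,x_c$ are independent modulo $W$.
So $U=W+\spn(x_1,\dots,x_c)$ has dimension $m$ and $U\cap X\subseteq W$.
The flat given by $U$ is as required.
\end{proof}

Let $[k]=\{1,\dots,k\}$, and let $\DHJ_k$ denote the case $|\Sigma|=k$,
$r=1$ of Theorem~\ref{dhj}. We will use it in the following form.

\begin{lemma}\label{random}
Assume $\DHJ_k$. For all $r\ge 1$ and $\alpha\in(0,1]$ there are $M\ge 1$
and $\theta\in(0,1]$ such that, for every random subset $Z$ of $[k]^M$
with $\bE\, d(Z)\ge\alpha$, some fixed $r$-cube $S$ satisfies
$\bP(S\subseteq Z)\ge\theta$.
\end{lemma}

\begin{proof}
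For $r=1$, choose $M$ so that all subsets of $[k]^M$ of density at least
$\alpha/2$ contain a line. The set $Z$ is this dense with probability at
least $\alpha/2$, and there are fewer than $(k+1)^M$ lines, so
$\theta=\frac{\alpha}{2}(k+1)^{-M}$ works.

For $r>1$, take $M_1,\theta_1$ for the parameters $(1,\alpha)$ and,
inductively, $M_2,\theta_2$ for $(r-1,\theta_1)$. Let
$Z\subseteq[k]^{M_1}\times[k]^{M_2}$ have expected density at least
$\alpha$, and let $y\in[k]^{M_2}$ be uniform and independent of $Z$.
The case $r=1$, applied to $\{u:(u,y)\in Z\}$, gives a line $\ell$ with
$\bP(\ell\times\{y\}\subseteq Z)\ge\theta_1$. In other words, the random
set $\{z:\ell\times\{z\}\subseteq Z\}$ has expected density at least
$\theta_1$. It therefore contains some fixed $(r-1)$-cube $S'$ with
probability at least $\theta_2$. Take $S=\ell\times S'$.
\end{proof}

Given a dense set $A\subseteq[k]^n$ with $n>M$, we can apply the lemma to
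$Z=\{u:(u,y)\in A\}$ for a uniform $y\in[k]^{n-M}$ and find an $r$-cube in
$A$. So Theorem~\ref{dhj} follows once $\DHJ_k$ is known for all $k$.
As $\DHJ_1$ is trivial, we now fix $k\ge 1$, assume $\DHJ_k$, and set
$\Sigma=\{0,1,\dots,k\}$. Our goal is $\DHJ_{k+1}$.

The {\em slices} of a set $A\subseteq\Sigma^N\times\Sigma^n$ are the sets
$A_u=\{y:(u,y)\in A\}$ for $u\in\Sigma^N$; their average density is
$d(A)$. For $i\in[k]$, a set of words is {\em $i$-insensitive} if
membership in it is unaffected by changing a letter $0$ to $i$ or a letter
$i$ to $0$. This property is preserved by complements, intersections,
slices, and restriction to a cube.

\begin{lemma}\label{tile}
Let $r\ge 1$ and $\epsilon\in(0,1]$. If $n$ is large enough, then for each
$i\in[k]$, every $i$-insensitive set $D\subseteq\Sigma^n$ contains disjoint
$r$-cubes that cover all of $D$ except for a set of density at most
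$\epsilon$.
\end{lemma}

\begin{proof}
Take $M,\theta$ from Lemma~\ref{random} for $(r,\epsilon/4)$. Choose $N$ so
that the words in $\Sigma^N$ with fewer than $M$ nonzero letters have
density at most $\epsilon/4$. Partition the other words of $\Sigma^N$ into
classes, where the class of a word is obtained by letting its first $M$
nonzero letters range over $[k]$. Each class is a copy of $[k]^M$.
Let $\eta=\theta(k+1)^{-N}$.

We show by induction on $t\ge 0$ that, if $n>tN$, the cubes can be chosen
to leave a set of density at most $\epsilon/2+(1-\eta)^td(D)$ uncovered.
Taking $t$ large then proves the lemma. The claim is trivial if $t=0$ or
$d(D)\le\epsilon/2$, so assume otherwise and write
$\Sigma^n=\Sigma^N\times\Sigma^{n-N}$.

For some class $K$, the set $D$ has relative density at least
$\epsilon/4$ in $K\times\Sigma^{n-N}$. Apply Lemma~\ref{random} to
$\{u\in K:(u,y)\in D\}$, with $y$ uniform. We get an $r$-cube $S_0$ of $K$,
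whose variables range over $[k]$, such that $S_0\times\{y\}\subseteq D$
for a proportion at least $\theta$ of all $y$. Letting the variables take
the value $0$ as well extends $S_0$ to an $r$-cube $S$ of $\Sigma^N$.
By insensitivity, $S_0\times\{y\}\subseteq D$ implies
$S\times\{y\}\subseteq D$. So the $i$-insensitive set
$Y=\bigcap_{u\in S}D_u$ has density at least $\theta$.

Use the cubes $S\times\{y\}$ for $y\in Y$. What remains is
$D'=D\del(S\times Y)$, and $d(D')\le d(D)-\eta\le(1-\eta)d(D)$.
Each slice $D'_u$ is either $D_u$ or $D_u\del Y$, and so is
$i$-insensitive. Applying the inductive hypothesis in every slice leaves
uncovered a set of density at most
$\epsilon/2+(1-\eta)^{t-1}d(D')\le\epsilon/2+(1-\eta)^td(D)$.
\end{proof}

Let $\delta_n$ be the largest density of a line-free subset of
$\Sigma^n$. Slices of line-free sets are line-free, so $\delta_n$ is
nonincreasing. Let $\delta$ be its limit; we must show that $\delta=0$.

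For a word $x$ over $\Sigma$ and $i\in[k]$, let $x^i$ be the word obtained
by changing every $0$ in $x$ to $i$. For $A\subseteq\Sigma^n$, let
$$C(A)=\{x\in\Sigma^n: x^1,\dots,x^k\in A\}.$$
If $x$ has a zero, then $\{x,x^1,\dots,x^k\}$ is a line. So a line-free
set $A$ almost avoids $C(A)$, and the next lemma says that this costs
it density.

\begin{lemma}\label{ineq}
Let $\epsilon\in(0,1]$. If $n$ is large enough, then every line-free set
$A\subseteq\Sigma^n$ satisfies
$$d(A)+\delta\, d(C(A))\le\delta+\epsilon.$$
\end{lemma}

\begin{proof}
Let $\gamma=\epsilon/(2k+2)$. Choose $r_k$ with
$\delta_{r_k}\le\delta+\gamma$, and then choose $r_{k-1},\dots,r_0$ in turn
so that Lemma~\ref{tile}, with parameters $(r_i,\gamma)$, holds for all
lengths at least $r_{i-1}$. Let $n\ge r_0$ be so large that
$d([k]^n)=(\frac{k}{k+1})^n\le\gamma$.

We have $C(A)=D_1\cap\dots\cap D_k$, where $D_i=\{x:x^i\in A\}$ is
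$i$-insensitive. Apply Lemma~\ref{tile} to $D_1$ and to its complement to
get $r_1$-cubes. Inside each of these, apply it to $D_2$ and to its
complement to get $r_2$-cubes, and continue up to $D_k$. Each round
discards density at most $2\gamma$. We end with disjoint $r_k$-cubes that
cover $\Sigma^n$ except for density at most $2k\gamma$, each of them either
contained in $C(A)$ or disjoint from it.

The cubes disjoint from $C(A)$ have total density at most $1-d(C(A))$, and
$A$ has relative density at most $\delta+\gamma$ in each of them.
Also $A\cap C(A)\subseteq[k]^n$, since $A$ is line-free. Therefore
$$d(A)\le(\delta+\gamma)\bigl(1-d(C(A))\bigr)+2k\gamma+\gamma
\le\delta-\delta\, d(C(A))+\epsilon.\qedhere$$
\end{proof}

It remains to find a random restriction of an extremal set that violates
this inequality on average.

\begin{proof}[Proof of Theorem~\ref{dhj}]
Suppose that $\delta>0$. Take $M,\theta$ from Lemma~\ref{random} for
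$(1,\delta/2)$, and let $\epsilon=\delta\theta/3$. Choose $L\ge 1$ so that
Lemma~\ref{ineq} holds, with this $\epsilon$, for all lengths at least $L$.
Let $Q=(k+1)^{ML}$ and choose $n$ with $Q(\delta_n-\delta)\le\epsilon$.

Let $A\subseteq\Sigma^{ML}\times\Sigma^n$ be line-free with
$d(A)\ge\delta$. Its $Q$ slices have density at most $\delta_n$ each, and
at least $\delta$ on average. Hence
\begin{equation}\label{slices}
d(A_u)\ge Q\delta-(Q-1)\delta_n\ge\delta-\epsilon
\qquad\text{for every } u\in\Sigma^{ML}.
\end{equation}

Choose $x_1,\dots,x_M\in\Sigma^L$ and $y\in\Sigma^n$ uniformly and
independently, and let
$$Z=\{a\in[k]^M:(x_1^{a_1},\dots,x_M^{a_M},y)\in A\}.$$
By~\eqref{slices}, each $a$ lies in $Z$ with probability at least
$\delta-\epsilon\ge\delta/2$. So some fixed line $\ell$ of $[k]^M$ has
$\bP(\ell\subseteq Z)\ge\theta$. After permuting the $M$ blocks, we may
assume that $\ell$ has its variable in the first $s\ge 1$ positions,
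followed by letters $b_{s+1},\dots,b_M\in[k]$. Put
$$x=(x_1,\dots,x_s),\qquad
w=(x_{s+1}^{b_{s+1}},\dots,x_M^{b_M},y),$$
and let $A'=\{z\in\Sigma^{sL}:(z,w)\in A\}$. This is a random line-free
set, and $x$ is uniform in $\Sigma^{sL}$ and independent of it.

Since $y$ is independent of the first $ML$ letters of $(x,w)$,
inequality~\eqref{slices} gives
$$\bE\, d(A')=\bP\bigl((x,w)\in A\bigr)\ge\delta-\epsilon.$$
Moreover, $\ell\subseteq Z$ says precisely that $(x^i,w)\in A$ for all
$i\in[k]$, that is, that $x\in C(A')$. So
$$\bE\, d(C(A'))=\bP(\ell\subseteq Z)\ge\theta.$$
As $sL\ge L$, Lemma~\ref{ineq} applies to every outcome of $A'$. Taking
expectations gives $\delta-\epsilon+\delta\theta\le\delta+\epsilon$,
contrary to $\delta\theta=3\epsilon>0$. Thus $\delta=0$, which proves
$\DHJ_{k+1}$ and completes the induction.
\end{proof}

The proof of Theorem~\ref{main} is now complete, and we turn to
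Theorem~\ref{cor}.

\begin{corollary}
Every geometry $H$ over $\bF$ of critical exponent $c>0$ satisfies
$\ex_q(H;n)=(1-q^{1-c}+o(1))\,|\PG(n-1,q)|$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Let $h=\rank(H)$. A flat of rank $n-c+1$ meets the span of any copy of $H$
in rank at least $h-c+1$, so it contains a point of that copy. The
complement of such a flat gives the lower bound.

For the upper bound let $m=h+1$, so $m>c$. If $F_0\subseteq F$ are flats of
ranks $m-c$ and $m$, then $F\del F_0$ contains a copy of $H$: map a
codimension-$c$ subspace of the span of $H$ that avoids $H$ injectively
into $F_0$, and map a complement of it onto a complement of $F_0$ in $F$.
So if $\PG(n-1,q)\del G$ has no copy of $H$, then $\rank(F\cap G)>m-c$ for
every rank-$m$ flat $F$. By Theorem~\ref{main}, for each $\epsilon>0$ and
all large $n$ this forces $|G|>(1-\epsilon)\frac{q^{n-c+1}-1}{q-1}$, and
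the upper bound follows.
\end{proof}

For $c\ge 1$ and $\epsilon\le 1$, the proof shows that $R(m,q,c,\epsilon)$
may be taken to be the threshold in Theorem~\ref{dhj} for $q^c$ letters,
dimension $m-c$ and density $(\epsilon/2)^c$. We have made no attempt to
estimate that threshold, and we claim no improvement on the known bounds.

\end{document}
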